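\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ox{\otimes}
\def\M{\mathbb M}
\def\id{\mathsf{id}}
\def\tw{\mathsf{tw}}

\begin{document}

\title{Non-regular comultiplications with bijective canonical maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A comultiplication on an algebra without unit has four canonical maps
$T_1,\dots,T_4$. Van Daele asked for a multiplier Hopf algebra, where $T_1$ and
$T_2$ are bijective, in which the other two maps are not regular. We solve the
analogous problem for the pair $T_1,T_3$. We construct a $*$-algebra with a
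counital comultiplication for which these two maps are bijective, while $T_2$
and $T_4$ send no non-zero tensor into the algebraic tensor product. It has a
faithful right integral but no left integral and no modular automorphism, and
no non-zero value of its antipode is a multiplier. The original problem is not
settled here. For it we prove a dichotomy: the antipode of a multiplier Hopf
algebra takes either all or none of its non-zero values in the algebra. The
first alternative holds if and only if there is a proper coaction on some
algebra.
\end{abstract}

\maketitle

\section*{Introduction}

For a unital bialgebra $A$, the existence of an antipode is equivalent to the
bijectivity of the single map $a\ox b\mapsto\Delta(a)(1\ox b)$. If $A$ has no
unit, then $\Delta$ takes its values in the multiplier algebra of $A\ox A$, and
so do the four {\em canonical maps}
\begin{align*}
T_1(a\ox b)&=\Delta(a)(1\ox b),& T_2(a\ox b)&=(a\ox 1)\Delta(b),\\
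T_3(a\ox b)&=(1\ox b)\Delta(a),& T_4(a\ox b)&=\Delta(b)(a\ox 1).
\end{align*}
Such a map is called {\em regular} if its range lies in $A\ox A$, and $\Delta$
is called regular if all four are. It is then natural to ask whether the
bijectivity of two canonical maps on $A\ox A$ forces the regularity of the
other two.

Up to passing to the opposite multiplication or comultiplication, there are
three pairs to consider. For $T_1,T_4$ the answer is positive by a theorem of
Van Daele \cite{VD:single}: all four maps are then bijective. The pair
$T_1,T_2$ defines multiplier Hopf algebras \cite{VD:MHA}. Here the question is
whether the antipode, which a priori has values in the multiplier algebra, maps
$A$ into $A$; see \cite{VD:LS} and \cite[Appendix A]{VDW}. Finding an example
with a non-regular comultiplication is listed as an open problem in
\cite{VD:refl}. The third pair is $T_1,T_3$. It is the natural one for a
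$*$-algebra, since the involution interchanges these two maps.
Comultiplications with only $T_1$ and $T_3$ regular can be found in
\cite{VD:refl}, but we know of no earlier example in which they are bijective.

The aim of this paper is to settle the third case, in the negative. The
counterexample is a restricted infinite tensor power of Sweedler's Hopf
algebra. Such products, taken along group-like projections, are known in the
theory of locally compact quantum groups, see \cite{BSV,Fima}. Group-like
projections in algebraic quantum groups were studied in \cite{LVD}, and their
one-sided variants in Hopf algebras in \cite{CKS}. We take the product along an
idempotent which is group-like on one side only. In each factor this merely
raises the rank of a tensor from one to two, but in the infinite product it
destroys regularity completely. The example also shows that the existence of a
left integral does not follow from that of a faithful right integral, even if
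there is a counit and the canonical maps $T_1$ and $T_3$ are bijective.

We do not settle the case of $T_1,T_2$. What we prove about it is that a
counterexample has to be as degenerate as ours: none of the non-zero values of
its antipode can lie in the algebra, and it can have no proper coaction on any
non-degenerate algebra. In particular, it cannot arise from a proper action on
a discrete quantum space, in the manner of \cite{RV,Rollier}.

In Section \ref{sec:prelims} we fix the notation and recall the facts needed
about multiplier Hopf algebras. In Section \ref{sec:powers} we construct
restricted tensor powers of a Hopf algebra and determine when their
comultiplication is regular. Section \ref{sec:example} contains the
counterexample. In Section \ref{sec:mha} we prove the dichotomy for multiplier
Hopf algebras.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

We work over a field $k$. Algebras are associative and need not have a unit.
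The multiplication map is denoted by $\mu$ and the flip of two tensor factors
by $\tw$. An algebra $A$ is {\em non-degenerate} if each of $aA=0$ and $Aa=0$
implies $a=0$. A {\em left multiplier} on $A$ is an endomorphism of the right
$A$-module $A$. The unital algebra of two-sided multipliers is denoted by
$\M(A)$. It contains $A$ as an ideal, and a multiplier is determined by its
action on $A$ from either side. The tensor product of non-degenerate algebras
$A$ and $B$ is non-degenerate, and $\M(A)\ox\M(B)\subseteq\M(A\ox B)$.

\subsection{Comultiplications}\label{sec:comult}

By a {\em comultiplication} on a non-degenerate algebra $A$ we mean a
multiplicative linear map $\Delta:A\to\M(A\ox A)$ such that
$$
\Delta(A)(A\ox A)=A\ox A=(A\ox A)\Delta(A)
\quad\textrm{and}\quad
(\Delta\ox\id)\Delta=(\id\ox\Delta)\Delta .
$$
Linear spans are understood in the first condition, which ensures that
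$\Delta\ox\id$ and $\id\ox\Delta$ extend to $\M(A\ox A)$. The canonical maps
$T_i:A\ox A\to\M(A\ox A)$ are those in the Introduction. We call $T_i$ {\em
bijective} if it is regular and maps $A\ox A$ bijectively onto itself.

Assume that $T_1$ is regular. A {\em counit} is a multiplicative functional
$\epsilon$ satisfying
$$
(\epsilon\ox\id)T_1(a\ox b)=ab,\qquad
(\id\ox\epsilon)T_1(a\ox b)=\epsilon(b)a .
$$
If there is a counit and $T_1$ is bijective, then the {\em antipode} $S$ takes
$a\in A$ to the left multiplier
\begin{equation}\label{eq:S}
S(a)b:=(\epsilon\ox\id)T_1^{-1}(a\ox b).
\end{equation}
A {\em right integral} is a non-zero functional $\psi$ such that
$(\psi\ox\id)T_1(a\ox b)=\psi(a)b$. It is {\em faithful} if each of
$\psi(aA)=0$ and $\psi(Aa)=0$ implies $a=0$. A {\em modular automorphism} for
$\psi$ is an automorphism $\sigma$ of $A$ with $\psi(ab)=\psi(b\sigma(a))$.

The usual definition of a left integral requires $T_2$ to be regular. We use
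the following extension of it.

\begin{definition}\label{def:left_int}
Let $A$ have local units and let $T_1$ be regular. A non-zero functional
$\varphi$ is a {\em left integral} if for all $a,c\in A$ there is $b\in A$ such
that
$$
(\id\ox\varphi)((c\ox1)T_1(a\ox u))=\varphi(a)c
\qquad\textrm{whenever $u\in A$ and $ub=b=bu$.}
$$
\end{definition}

If $T_2$ is regular, then $(c\ox1)T_1(a\ox u)=T_2(c\ox a)$ as soon as $u$ is a
unit for the second leg of $T_2(c\ox a)$. So in that case we recover the usual
notion.

\subsection{Multiplier Hopf algebras}\label{sec:recall}

A {\em multiplier Hopf algebra} is a non-degenerate algebra with a
comultiplication for which $T_1$ and $T_2$ are bijective. We need the following
results of \cite[Sections 3 and 4]{VD:MHA}, whose proofs are valid over any
field. There is a counit. The antipode \eqref{eq:S} is an anti-multiplicative
map $A\to\M(A)$, and for all $a,b,c\in A$,
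\begin{align}
(c\ox1)T_1^{-1}(a\ox b)&=((\id\ox S)T_2(c\ox a))(1\ox b),\label{eq:R1}\\
T_2^{-1}(c\ox a)(1\ox b)&=(c\ox1)((S\ox\id)T_1(a\ox b)).\label{eq:R2}
\end{align}
Reversing both the multiplication and the comultiplication gives a multiplier
Hopf algebra with the same counit and antipode. Up to flips, this interchanges
$T_1$ with $T_2$ and $T_3$ with $T_4$. This is the symmetry meant in Section
\ref{sec:mha}.

\section{Restricted tensor powers}\label{sec:powers}

Throughout this section, $H$ is a unital Hopf algebra with a bijective antipode
$S$, and $e\in H$ is a non-zero idempotent such that
\begin{equation}\label{eq:e}
\Delta(e)(1\ox e)=e\ox e=(1\ox e)\Delta(e).
\end{equation}
All four canonical maps of $H$ are bijective. We use the index notation
$\Delta(h)=h_1\ox h_2$, with implicit summation.

\begin{lemma}\label{lem:e}
We have $\epsilon(e)=1$, $S(e)e=e$ and $eS(e)=S(e)$. Moreover, the following
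assertions are equivalent.
\begin{itemize}
\item[(a)] $S(e)=e$.
\item[(b)] $(e\ox1)\Delta(e)=e\ox e$.
\item[(c)] $\Delta(e)(e\ox1)=e\ox e$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying $\epsilon\ox\id$ to the first equality in \eqref{eq:e} gives
$e=\epsilon(e)e$, and applying $\mu(S\ox\id)$ gives $e=S(e)e$. The opposite
algebra $H^{\mathsf{op}}$ is a Hopf algebra with antipode $S^{-1}$, in which
\eqref{eq:e} holds again. Hence $eS^{-1}(e)=e$, and applying $S$ we obtain
$eS(e)=S(e)$.

(a)$\Rightarrow$(b) For all $r,s\in H$,
$$
(1\ox r)\Delta(s)=(S(r_1)\ox1)\Delta(r_2s).
$$
Taking $r=s=e$ and using both equalities in \eqref{eq:e}, we get
$e\ox e=(S(e)\ox1)\Delta(e)$.

(b)$\Rightarrow$(a) Applying $\mu(\id\ox S)$ to (b) gives $e=eS(e)=S(e)$.

The equivalence of (a) and (c) is that of (a) and (b) for $H^{\mathsf{op}}$.
\end{proof}

For $n\geq1$, let $A_n$ be the Hopf algebra $H^{\ox n}$. Denote its unit by
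$1_n$, its structure maps by $\Delta_n,\epsilon_n,S_n$, and its canonical maps
by $T_i^{(n)}$. The map
$$
A_n\to A_{n+1}=A_n\ox H,\qquad a\mapsto a\ox e
$$
is injective and multiplicative, and we regard it as an inclusion.

\begin{definition}
The {\em restricted tensor power} of $(H,e)$ is the algebra
$A:=\bigcup_nA_n$.
\end{definition}

The idempotents $1_n$ are local units for $A$, so $A$ is non-degenerate. Below
we identify $A_{m+1}\ox A_{m+1}$ with $(A_m\ox A_m)\ox(H\ox H)$, and we write
$w\boxtimes v$ for the element corresponding to $w\in A_m\ox A_m$ and
$v\in H\ox H$. Thus $w$ is identified with $w\boxtimes(e\ox e)$, and
$\Delta_{m+1}(a)=\Delta_m(a)\boxtimes\Delta(e)$ for $a\in A_m$.

\begin{proposition}\label{prop:power}
There is a comultiplication $\Delta$ on $A$ such that
\begin{equation}\label{eq:Delta}
\Delta(a)z=\Delta_m(a)z\quad\textrm{and}\quad z\Delta(a)=z\Delta_m(a),
\qquad a\in A_m,\ z\in A_m\ox A_m .
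\end{equation}
It has the following properties.
\begin{itemize}
\item[(1)] The maps $T_1$ and $T_3$ are bijective. On $A_m\ox A_m$ they agree
with $T_1^{(m)}$ and $T_3^{(m)}$.
\item[(2)] There is a counit, which agrees with $\epsilon_m$ on $A_m$. The
antipode is given by $S(a)b=S_m(a)b$ for $a,b\in A_m$.
\item[(3)] If $\psi$ is a faithful right integral on $H$ with $\psi(e)=1$, then
the functionals $\psi^{\ox m}$ define a faithful right integral on $A$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:e}, $\Delta(e)(e\ox e)=e\ox e=(e\ox e)\Delta(e)$. So for
$a\in A_m$ and $z\in A_m\ox A_m$,
$$
\Delta_{m+1}(a)z=\Delta_m(a)z\boxtimes\Delta(e)(e\ox e)=\Delta_m(a)z,
$$
and similarly on the other side. Hence \eqref{eq:Delta} does not depend on $m$.
Any finite set of elements lies in some $A_m$, so \eqref{eq:Delta} defines a
multiplier $\Delta(a)$, and $\Delta$ is multiplicative. Since $\Delta(1_m)$
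acts as the identity on $A_m\ox A_m$ from both sides, the first condition in
Section \ref{sec:comult} holds. For $a\in A_m$ and $z\in A_m^{\ox3}$ it also
follows that
\begin{align*}
((\Delta\ox\id)\Delta(a))z
&=((\Delta\ox\id)\Delta(a))((\Delta\ox\id)(1_m\ox1_m))z\\
&=((\Delta\ox\id)(\Delta(a)(1_m\ox1_m)))z
=((\Delta_m\ox\id)\Delta_m(a))z .
\end{align*}
The same computation applies to $\id\ox\Delta$. So $\Delta$ is coassociative
because each $\Delta_m$ is.

(1) For $t\in A_m\ox A_m$ and $i\in\{1,3\}$, \eqref{eq:e} gives
$$
T_i^{(m+1)}(t)=T_i^{(m)}(t)\boxtimes(e\ox e)=T_i^{(m)}(t).
$$
By \eqref{eq:Delta}, the multipliers $T_i(t)$ and $T_i^{(m)}(t)$ therefore act
in the same way on $A_l\ox A_l$ for all $l\geq m$. So they are equal. Since
each $T_i^{(m)}$ is bijective, so is $T_i$.

(2) The functionals $\epsilon_m$ are compatible because $\epsilon(e)=1$. By
part (1), the counit identities and the formula for the antipode reduce to
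those in $A_m$.

(3) The functionals $\psi^{\ox m}$ are compatible because $\psi(e)=1$. Each of
them is a faithful right integral on $A_m$, and we conclude by part (1).
\end{proof}

We can now describe the behaviour of the other two canonical maps.

\begin{theorem}\label{thm:power}
Let $A$ be the restricted tensor power of $(H,e)$. If $S(e)=e$, then all four
canonical maps of $A$ are bijective. If $S(e)\neq e$, then the following
statements hold.
\begin{itemize}
\item[(1)] For any non-zero $t\in A\ox A$, neither $T_2(t)$ nor $T_4(t)$
belongs to $A\ox A$.
\item[(2)] For any non-zero $a\in A$, the left multiplier $S(a)$ does not come
from an element of $\M(A)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $S(e)=e$, then by Lemma \ref{lem:e} the proof of Proposition
\ref{prop:power}~(1) applies also to $T_2$ and $T_4$.

Assume that $S(e)\neq e$, and put
$$
p_m:=1_{m+1}-1_m=1_m\ox(1-e)\in A_{m+1}.
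$$
This idempotent annihilates $A_m$ on both sides. So any given element of $A$ is
annihilated by $p_m$ for all large $m$.

(1) Let $m$ be such that $t\in A_m\ox A_m$. By \eqref{eq:Delta} and
\eqref{eq:e},
\begin{align*}
T_2(t)(1_{m+1}\ox p_m)
&=T_2^{(m+1)}(t)(1_{m+1}\ox p_m)\\
&=T_2^{(m)}(t)\boxtimes(e\ox1)\Delta(e)(1\ox(1-e))\\
&=T_2^{(m)}(t)\boxtimes((e\ox1)\Delta(e)-e\ox e).
\end{align*}
The first factor is non-zero since $T_2^{(m)}$ is injective, and the second one
is non-zero by Lemma \ref{lem:e}. As this holds for all large $m$, the
multiplier $T_2(t)$ does not belong to $A\ox A$. The claim about $T_4$ follows
in the same way from
$$
(1_{m+1}\ox p_m)T_4(t)=T_4^{(m)}(t)\boxtimes(\Delta(e)(e\ox1)-e\ox e).
$$

(2) Let $a\in A_n$, and assume that $S(a)$ is the left action of an element
$\nu\in\M(A)$. Then $1_n\nu\in A$, so $1_n\nu p_m=0$ for all large $m$. On the
other hand, for $m\geq n$, Proposition \ref{prop:power}~(2) and Lemma
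\ref{lem:e} give the following equalities in $A_{m+1}$:
\begin{align*}
1_n\nu p_m=1_nS_{m+1}(a)p_m
&=S_n(a)\ox(eS(e))^{\ox(m-n)}\ox eS(e)(1-e)\\
&=S_n(a)\ox S(e)^{\ox(m-n)}\ox(S(e)-e).
\end{align*}
This is non-zero, which is a contradiction.
\end{proof}

\section{The counterexample}\label{sec:example}

In this section the characteristic of $k$ is different from $2$.

\begin{example}\label{ex:Sweedler}
Let $H$ be Sweedler's Hopf algebra. It has the basis $1,g,x,gx$, with
$$
g^2=1,\quad x^2=0,\quad xg=-gx,\qquad
\Delta(g)=g\ox g,\quad\Delta(x)=x\ox1+g\ox x,
$$
and $S(g)=g$, $S(x)=-gx$. Then
$$
e:=\tfrac12(1+g+x)
$$
is an idempotent which satisfies \eqref{eq:e}, and $S(e)\neq e$. The functional
$\psi$ with $\psi(x)=2$ and $\psi(1)=\psi(g)=\psi(gx)=0$ is a faithful right
integral on $H$, and $\psi(e)=1$.
\end{example}

\begin{proof}
Put $y:=g+x$. Then $y^2=1$, so $e=\frac12(1+y)$ is an idempotent and
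$ye=e=ey$. Since
$$
\Delta(e)=\tfrac12((1+x)\ox1+g\ox y),
$$
multiplying by $1\ox e$ on either side gives $e\ox e$. Moreover,
$S(e)=\frac12(1+g-gx)\neq e$.

The identity $(\psi\ox\id)\Delta(h)=\psi(h)1$ is checked on the basis, using
$\Delta(gx)=gx\ox g+1\ox gx$. The only products of two basis elements on which
$\psi$ does not vanish are $1\cdot x$, $x\cdot1$, $g\cdot gx$ and $gx\cdot g$.
Hence $\psi$ is faithful.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be the restricted tensor power of the pair $(H,e)$ in Example
\ref{ex:Sweedler}. It is an algebra with idempotent local units and a counital
comultiplication, and it has the following properties.
\begin{itemize}
\item[(1)] The canonical maps $T_1$ and $T_3$ are bijective.
\item[(2)] Neither $T_2$ nor $T_4$ takes any non-zero tensor into $A\ox A$. In
particular, $A$ is not a multiplier Hopf algebra.
\item[(3)] The antipode takes no non-zero element of $A$ into $\M(A)$.
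\item[(4)] There is a faithful right integral $\Psi$, and it has no modular
automorphism.
\item[(5)] There is no left integral.
\item[(6)] If $k=\mathbb C$, then $A$ is a $*$-algebra, $\Delta$ is a
$*$-homomorphism and $\Psi$ is self-adjoint.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (1)--(3) and the existence of $\Psi$ follow from Proposition
\ref{prop:power} and Theorem \ref{thm:power}.

(4) Assume that $\sigma$ is a modular automorphism, and choose $m$ such that
$b:=\sigma(1_1)$ belongs to $A_m$. For $a\in A_m$ and $h\in H$, evaluating the
identity $\Psi(1_1\,-)=\Psi(-\,b)$ on $a\ox h\in A_{m+1}$ gives
$$
\Psi(1_1a)\psi(eh)=\Psi(ab)\psi(he).
$$
Take $a=e^{\ox m}$. Then $\Psi(1_1a)=1$, and the case $h=1$ shows that
$\Psi(ab)=1$. So $\psi(eh)=\psi(he)$ for all $h\in H$. But
$$
\psi(e\cdot gx)=\tfrac12\psi(gx+x)=1
\qquad\textrm{and}\qquad
\psi(gx\cdot e)=\tfrac12\psi(gx-x)=-1 .
$$

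(5) Assume that $\varphi$ satisfies the condition in Definition
\ref{def:left_int}. Let $a\in A_n$ and take $c=1_n$. For large $m$ we may take
$u=1_m$, and $T_1(a\ox1_m)=\Delta_m(a)$. Thus
$$
(\id\ox\varphi)((1_n\ox1_m)\Delta_m(a))=\varphi(a)1_n\qquad\textrm{in }A_m.
$$
Apply $\epsilon$ to the last $m-n$ tensor factors of $A_m$. Since
$\epsilon(e)=1$, this gives
\begin{equation}\label{eq:left}
(\id\ox\varphi)\Delta_n(a)=\varphi(a)1_n,\qquad n\geq1,\ a\in A_n .
\end{equation}
Fix $a\in A_n$ and put $\omega(h):=\varphi(a\ox h)$ for $h\in H$. Write
\eqref{eq:left} for the element $a\ox h$ of $A_{n+1}$, and apply $\epsilon$ to
the first $n$ tensor factors. We obtain $(\id\ox\omega)\Delta(h)=\omega(h)1$.
For $h=g$ this says $\omega(g)=0$. For $h=x$ it says
$\omega(1)x+\omega(x)g=\omega(x)1$, that is, $\omega(1)=\omega(x)=0$. Therefore
$\varphi(a)=\omega(e)=0$. So $\varphi=0$.

(6) The prescriptions $g^*=g$ and $x^*=x$ make $H$ a Hopf $*$-algebra, in which
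$e^*=e$ and $\psi(h^*)=\overline{\psi(h)}$. So the factorwise involutions on
the algebras $A_m$ are compatible, and the claims follow from
\eqref{eq:Delta}.
\end{proof}

Replacing $\Delta$ by the opposite comultiplication, we obtain an example in
which $T_2$ and $T_4$ are bijective, while $T_1$ and $T_3$ are not regular.

\begin{remark}
A finite dimensional $H$ cannot be used in the same way to treat the pair
$T_1,T_2$. We would need a non-zero idempotent with
$\Delta(e)(1\ox e)=e\ox e=(e\ox1)\Delta(e)$. These identities imply
$S(e)e=e=eS(e)$, so $e\leq S(e)\leq S^2(e)\leq\cdots$ in the usual order of
idempotents. Since the antipode of $H$ has finite order \cite{Radford}, this
forces $S(e)=e$.
\end{remark}

\section{Multiplier Hopf algebras}\label{sec:mha}

In this section $A$ is an arbitrary multiplier Hopf algebra. Since $S$ is
anti-multiplicative and $A$ is an ideal of $\M(A)$, the subspace
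$$
I:=\{a\in A\ |\ S(a)\in A\}
$$
is an ideal of $A$. The first part of the next lemma is known for regular
comultiplications, see \cite[Lemma 1.8]{Bohm}. The proof given here does not
use regularity.

\begin{lemma}\label{lem:T3}
The following statements hold.
\begin{itemize}
\item[(1)] For all $a,b\in A$,
$$
T_3\tw T_1^{-1}(a\ox b)=(S(a)\ox1)\Delta(b),\qquad
T_4\tw T_2^{-1}(a\ox b)=\Delta(a)(1\ox S(b)).
$$
\item[(2)] Let $t\in A\ox A$. If $T_3(t)\in A\ox A$, then $t\in A\ox I$. If
$T_4(t)\in A\ox A$, then $t\in I\ox A$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $T_3$.

(1) For $r,s\in A$, write $T_1(r\ox s)=\sum_ja_j\ox b_j$. By \eqref{eq:R2} and
the multiplicativity of $\Delta$, for any $c\in A$,
$$
\sum_j(cS(a_j)\ox1)\Delta(b_j)
=T_2(T_2^{-1}(c\ox r)(1\ox s))=(c\ox r)\Delta(s).
$$
Hence $\sum_j(S(a_j)\ox1)\Delta(b_j)=T_3(s\ox r)$. This is the claim, because
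$T_1$ is bijective.

(2) Write $t=\sum_iq_i\ox p_i$ and $T_3(t)=\sum_jx_j\ox z_j$. By \eqref{eq:R1}
and the anti-multiplicativity of $S$, for all $c,y\in A$,
\begin{align*}
(c\ox1)T_1^{-1}\Big(\sum_iq_i\ox S(p_i)y\Big)
&=\sum_i((\id\ox S)((1\ox p_i)T_2(c\ox q_i)))(1\ox y)\\
&=\sum_jcx_j\ox S(z_j)y .
\end{align*}
We may cancel $c$ and apply $T_1$, which gives
$$
\sum_iq_i\ox S(p_i)y=\sum_j\Delta(x_j)(1\ox S(z_j)y).
$$
Multiplying on the left by $c\ox1$ and cancelling $y$, we obtain
$$
\sum_icq_i\ox S(p_i)=\sum_jT_2(c\ox x_j)(1\ox S(z_j))\in A\ox A .
$$
As $c$ is arbitrary, the image of $\sum_iq_i\ox S(p_i)$ in $A\ox(\M(A)/A)$ is
zero. That is, $t\in A\ox I$.
\end{proof}

\begin{lemma}\label{lem:I}
If $S(I)\neq0$ or $\epsilon(I)\neq0$, then $I=A$.
\end{lemma}

\begin{proof}
Let $a\in I$ and $b\in A$. By Lemma \ref{lem:T3}~(1),
$$
T_3\tw T_1^{-1}(a\ox b)=T_2(S(a)\ox b)\in A\ox A.
$$
So by Lemma \ref{lem:T3}~(2),
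\begin{equation}\label{eq:I}
T_1^{-1}(I\ox A)\subseteq I\ox A .
\end{equation}
If $\epsilon(I)=0$, then \eqref{eq:S} and \eqref{eq:I} give $S(I)=0$. Hence
under either hypothesis there is $a\in I$ with $\epsilon(a)=1$. Since
$\mu=(\epsilon\ox\id)T_1$, it follows from \eqref{eq:I} that any $b\in A$
satisfies
$$
b=\mu T_1^{-1}(a\ox b)\in IA\subseteq I.
$$
\end{proof}

\begin{definition}\label{def:proper}
A {\em proper coaction} of $A$ on a non-zero non-degenerate algebra $B$ is a
multiplicative linear map $\alpha:B\to\M(B\ox A)$ such that the following
conditions hold for all $b,b',b''\in B$.
\begin{itemize}
\item[(i)] Both $\alpha(b)(b'\ox1)$ and $(b'\ox1)\alpha(b)$ belong to $B\ox A$.
\item[(ii)] $(\id\ox\epsilon)((b'\ox1)\alpha(b))=b'b$.
\item[(iii)] In $\M(B\ox A\ox A)$,
$$
(b''\ox1\ox1)\,(\alpha\ox\id)(\alpha(b)(b'\ox1))
=(\id\ox\Delta)((b''\ox1)\alpha(b))\,(\alpha(b')\ox1).
$$
\end{itemize}
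\end{definition}

Condition (iii) is the coassociativity
$(\alpha\ox\id)\alpha=(\id\ox\Delta)\alpha$, written so that no extension of
$\alpha$ to multipliers is needed. If $B$ is a direct sum of finite dimensional
unital algebras, then (i) says that the matrix coefficients of $\alpha$ belong
to $A$.

We come to the main result of this section. It is known that (a) implies (b),
see \cite[Appendix A]{VDW}.

\begin{theorem}\label{thm:dichotomy}
For a multiplier Hopf algebra $A$, the following assertions are equivalent.
\begin{itemize}
\item[(a)] $S(A)\subseteq A$.
\item[(b)] The comultiplication is regular.
\item[(c)] $S(A)\cap A\neq0$.
\item[(d)] There is $t\in A\ox A$ such that $(\id\ox S)(t)\neq0$ and
$T_3(t)\in A\ox A$.
\item[(e)] There is $t\in A\ox A$ such that $(S\ox\id)(t)\neq0$ and
$T_4(t)\in A\ox A$.
\item[(f)] There is a proper coaction of $A$ on some non-zero non-degenerate
algebra.
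\end{itemize}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) follows from Lemma \ref{lem:T3}~(1) and the
bijectivity of $T_1$ and $T_2$. By \eqref{eq:S}, $S\neq0$, so (b) implies both
(d) and (e). Each of these implies (c) by Lemma \ref{lem:T3}~(2), and (c)
implies (a) by Lemma \ref{lem:I}.

(b)$\Rightarrow$(f) Take $B=A$ and $\alpha=\Delta$. Condition (i) is the
regularity of $T_4$ and $T_2$.

(f)$\Rightarrow$(a) Since $B$ is non-zero and non-degenerate, there are
$b,b',b''\in B$ and a functional $\omega$ on $B$ with $\omega(b''bb')\neq0$.
Using (i), write
$$
(b''\ox1)\alpha(b)=\sum_i\beta_i\ox r_i,\qquad
(\beta_i\ox1)\alpha(b')=\sum_j\gamma_{ij}\ox s_{ij}.
$$
The left hand side of (iii) belongs to $B\ox A\ox A$, by two applications of
(i). The right hand side is $\sum_{i,j}\gamma_{ij}\ox T_4(s_{ij}\ox r_i)$.
Applying $\omega$ to the first factor, we see that
$$
t:=\sum_{i,j}\omega(\gamma_{ij})\,s_{ij}\ox r_i
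$$
satisfies $T_4(t)\in A\ox A$. So $t\in I\ox A$ by Lemma \ref{lem:T3}~(2). By
(ii), $(\epsilon\ox\epsilon)(t)=\omega(b''bb')\neq0$. Hence $\epsilon(I)\neq0$,
and $I=A$ by Lemma \ref{lem:I}.
\end{proof}

Whether these equivalent assertions hold for every multiplier Hopf algebra
remains open.

\end{document}
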